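\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\col}[1]{\vartriangleleft_{#1}}

\begin{document}

\title{An Ordinal-Optimal Constructive Interpretation of Ramsey's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realise the no-counterexample interpretation of Ramsey's theorem for $n$-tuples and $k$ colours by a single ordinal recursion followed by a bounded search. For counterexample functionals of countable heights $\omega^{a_0},\ldots,\omega^{a_{k-1}}$, the recursion starts from the result of applying $\beta\mapsto 2^\beta$ to $\omega^{a_0\oplus\cdots\oplus a_{k-1}}$ exactly $n-2$ times. Outside one asymmetric case we show that no smaller ordinal will do. As a consequence, we extend the sharp partition theorem for Ketonen--Solovay large sets from pairs and ordinals below $\omega^\omega$ to all $n$ and all infinite powers of $\omega$ below $\varepsilon_0$.
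\end{abstract}

\section{Introduction}

A computable colouring need not have an infinite computable homogeneous set. Kreisel's no-counterexample interpretation \cite{Kreisel} recovers computational content from Ramsey's theorem by asking for less: a functional says how much of a homogeneous set is going to be used, and we have to supply only that much. Oliva and Powell \cite{OP} solved this problem for pairs and two colours. Their program nests two unbounded products of selection functions, a form of bar recursion, and comes with no estimate of the length of the computation.

In this article we determine how much recursion the problem requires. We measure a counterexample functional by the height of a well-founded tree, in the tradition of Howard \cite{Howard}, and ask for the height of the resulting search for a homogeneous set. For pairs the heights are multiplied, and each further coordinate costs one exponentiation. The upper bound comes from an explicit assignment of ordinals, and is therefore also a program.

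We first state the theorem and relate it to the literature. Section \ref{sec-small} introduces our one tool, Section \ref{sec-upper} builds the realiser, and Section \ref{sec-lower} proves it optimal. In Section \ref{sec-large} we translate the result into the language of $\alpha$-large sets.

\subsection{Preliminaries}

We assume basic ordinal arithmetic. The natural sum $\oplus$ merges Cantor normal forms. It is strictly increasing in each argument, and the ordinals below $\omega^a$ are closed under it. Recall also that $2^{\omega\cdot\beta}=\omega^\beta$.

A \emph{tree} is a nonempty set of finite sequences closed under initial segments; finite subsets of $\NN$ are identified with their increasing enumerations. A \emph{ranking into $\alpha$} maps the nonempty nodes to ordinals below $\alpha$ and strictly decreases under extension. The \emph{height} of a well-founded tree is the least $\alpha$ admitting a ranking. The tree of strictly descending sequences in $\alpha$ has height $\alpha$.

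\medskip\noindent\textbf{Notation.}
\begin{description}
\item $\#H$ is the size of $H$, and $[X]^n$ is the set of $n$-element subsets of $X$.
\item $\widehat H\colon\NN\to\NN$ enumerates the finite set $H$ increasingly and continues with $\max H+1,\max H+2,\ldots$; for $H=\emptyset$ it is the identity.
\item $2_0(\beta)=\beta$ and $2_{j+1}(\beta)=2^{2_j(\beta)}$.
\end{description}
Given $c\colon[X]^n\to k=\{0,\ldots,k-1\}$, a set $H\subseteq X$ is \emph{$i$-homogeneous} if every member of $[H]^n$ has colour $i$. This holds vacuously when $\#H<n$. \emph{Elementary} means Kalm\'ar elementary.

\subsection{Ramsey's theorem with ordinal bounds}

Let $c\colon[\NN]^n\to k$, and let $\eta_i\colon\NN^\NN\to\NN$ for $i<k$. A \emph{solution} is a pair $(i,F)$ such that
\begin{equation}\label{nci}
Fj\geq j\ \text{ for all } j\leq\eta_iF,\quad\text{and}\quad \{F0,\ldots,F(\eta_iF)\}\text{ is $i$-homogeneous}.
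\end{equation}
The Main Theorem of \cite{OP} is the construction of a solution when $n=k=2$.

A solution \emph{lies in} $X$ if the set displayed in (\ref{nci}) is contained in $X$. The finite sets in which no solution lies form the \emph{search tree} $S(c,\eta)$. To a single functional $\eta_i$ we associate, using Spector's stopping condition \cite{Spector}, the tree
\[
T(\eta_i)=\{H:\eta_i\widehat G\geq\#G\text{ for every initial segment $G$ of $H$}\}.
\]
The \emph{height of $\eta_i$} is the height of $T(\eta_i)$. If $\eta_i$ is continuous then $T(\eta_i)$ has no infinite branch, so every continuous functional has a countable height.

\begin{maintheorem}
Let $n,k\geq2$, let $a_0,\ldots,a_{k-1}$ be nonzero countable ordinals, and put
\[
\Theta_n=2_{n-2}\bigl(\omega^{a_0\oplus\cdots\oplus a_{k-1}}\bigr).
\]
\begin{itemize}
\item[(a)] If each $\eta_i$ has height at most $\omega^{a_i}$, then $S(c,\eta)$ has height at most $\Theta_n$ for every $c\colon[\NN]^n\to k$.
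\item[(b)] Suppose we are given rankings of the $T(\eta_i)$ into $\omega^{a_i}$ and a strictly increasing $f\colon\NN\to\NN$. One explicit descent from $\Theta_n$ to $0$ yields a number $L$ such that, for every $c$, a solution $(i,\widehat H)$ with $H\subseteq\{f0,\ldots,fL\}$ lies in $H$. Below $\varepsilon_0$, each step of the descent is elementary in $f$ and the rankings.
\item[(c)] Suppose that $n=2$, or that the number of $i$ with $a_i$ infinite is not exactly one. Then there are continuous $\eta_i$ of heights at most $\omega^{a_i}$ and a colouring $c$ for which $S(c,\eta)$ has height exactly $\Theta_n$.
\end{itemize}
\end{maintheorem}

In particular, the bound is exact for all $n$ and $k$ when the $a_i$ are equal. One can picture an opponent who reveals an infinite set element by element, while we must lower an ordinal each time the elements seen so far fail to contain a solution. The theorem identifies the least ordinal with which we can safely start. In the case excluded from (c), the bound is attained after adding $1$ to one of the finite $a_i$ (Remark \ref{rem-exception}); we do not determine its exact value.

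\subsection{Comparison to existing work}

Kreuzer and Kohlenbach \cite{KK} extract terms from proofs that use Ramsey's theorem for pairs. Berardi, Oliva and Steila \cite{BOS} obtain bounds for the related termination theorem, for relations of height $\omega$. The strongest quantitative results, however, are phrased in terms of the $\alpha$-large sets of Ketonen and Solovay \cite{KS}, which correspond to one particular tree for each height $\alpha<\varepsilon_0$.

Ketonen and Solovay treat $\omega$-large homogeneous sets. Bigorajska and Kotlarski \cite{BK02} treat $\alpha$-large ones for general $\alpha<\varepsilon_0$, with a bound which is exponential in $\alpha$ already for pairs. For $\alpha=\omega^a$ with $a$ \emph{finite}, this exponential was removed by Patey and Yokoyama \cite{PY}, and Ko{\l}odziejczyk and Yokoyama \cite{KY} gave the bound $\omega^{O(a)}$ for two colours. Recently Le Hou\'erou and Patey \cite{LP} reached $\omega^{ka+3}$ for pairs and $k$ colours, which by \cite{KPW} is optimal up to the additive constant. In that range we gain nothing over their bound. Further lower bounds are found in \cite{BK06,KPW}. Marcone, Montalb\'an and Volpi \cite{MMV} study colourings of barriers, and their main theorem takes a supremum over the number of colours.

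Causey and Doebele \cite{CD} prove a sharp structure theorem for colourings of comparable pairs in well-founded trees of arbitrary rank. The case $n=2$ of (a) and (c) can be derived from their work, and we do not claim it as new. Their theorem gives no bound on the size of the ordinal notations involved, which is what (b) and Section \ref{sec-large} need, and it does not cover $n\geq3$.

To our knowledge the following two contributions are new.
\begin{enumerate}
\item An \textbf{effective upper bound} with the optimal ordinal at all countable heights. For large sets beyond $\omega^\omega$, it removes one exponential from the bound of \cite{BK02}.
\item \textbf{Matching lower bounds} for all $n\geq3$ and each fixed $k\geq2$. These pass from one dimension to the next without adding colours or increasing heights.
\end{enumerate}

\section{Controlled Descent}\label{sec-small}

A descending sequence of ordinals has a computable bound on its length once the size of its terms is controlled. We use the norm-based form of this idea, as in \cite{BCW,FS}.

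Fix a countable $\varepsilon$-number $\Lambda$ above all the $a_i$, and work below $\Lambda$. Give the $\varepsilon$-numbers below $\Lambda$ distinct positive integers as norms (there are none if $\Lambda=\varepsilon_0$). Put $\nm0=0$ and $\nm{\omega^a}=\nm a+1$ when $a<\omega^a$, and extend additively to normal forms $\omega^{e_1}+\cdots+\omega^{e_p}$, where $e_1\geq\cdots\geq e_p$. Then
\[
\nm{\alpha\oplus\beta}=\nm\alpha+\nm\beta,\qquad \nm a\leq\nm{\omega^a}\leq\nm a+1.
\]
By induction on $m$, only finitely many ordinals have norm at most $m$. So for $\alpha>0$ we can define
\[
\alpha[m]=\max\{\beta<\alpha:\nm\beta\leq m\}.
\]

\begin{definition}[Small sets]
Let $g\colon\NN\to\NN$ be nondecreasing. A finite $X\subseteq\NN$ is \emph{$(\alpha,g)$-small} if there is a strictly decreasing \emph{labelling} $\lambda\colon X\to\alpha$ with $\nm{\lambda(x)}\leq g(x)$ for all $x\in X$.
\end{definition}

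Smallness is preserved by passing to subsets and by increasing $\alpha$. The empty set is always small, and it is the only $(0,g)$-small set.

\begin{lemma}\label{greedy}
Let $X=\{x_0<\cdots<x_{l-1}\}$. Put $\theta_0=\alpha$, and $\theta_{j+1}=\theta_j[g(x_j)]$ as long as $\theta_j>0$. Then $X$ is $(\alpha,g)$-small if and only if $\theta_l$ is defined. Writing $\alpha[X]_g=\theta_l$, we obtain a ranking into $\alpha$ of the tree of $(\alpha,g)$-small sets, and $\nm{\alpha[X]_g}\leq g(\max X)$ for $X\neq\emptyset$.
\end{lemma}
\begin{proof}
If $\theta_l$ is defined, then $x_j\mapsto\theta_{j+1}$ is a labelling. Conversely, for any labelling $\lambda$, induction gives $\lambda(x_j)<\theta_j$ and hence $\lambda(x_j)\leq\theta_{j+1}$. The remaining claims are immediate.
\end{proof}

\section{A Realiser for Ramsey's Theorem}\label{sec-upper}

The aim is to show that a finite set is small whenever all its homogeneous subsets are small. The Erd\H{o}s--Rado tree, on which \cite{OP} is based, costs an exponentiation. We therefore treat pairs by a different argument, and use the tree only to raise the dimension.

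\subsection{Pairs}

Fix $k\geq2$, a $k$-colouring $c$ of the pairs from some finite subset of $\NN$, and a nondecreasing $g$ with $g(x)\geq\max\{x+1,k\}$. All sets in this subsection are subsets of that finite set.

A \emph{target} $(b,m)$ consists of ordinals $b_i$ and integers $m_i\geq1$, for $i<k$. It is \emph{$p$-bounded} if $\nm{b_i},m_i\leq g(p)$ for all $i$. A set \emph{avoids} the target if, for each $i$, all its $i$-homogeneous subsets are $(\omega^{b_i}\cdot m_i,g)$-small.

Let $r(m)$ be the largest size of a set whose pairs can be $k$-coloured with no $i$-homogeneous subset of size $m_i+1$, for any $i$. The classical Erd\H{o}s--Szekeres estimate gives $1\leq r(m)\leq k^{m_0+\cdots+m_{k-1}}$. Put
\[
\Phi(b,m)=\omega^{b_0\oplus\cdots\oplus b_{k-1}}\cdot r(m).
\]
Relative to a target, call $Y$ \emph{$q$-thin} if there is a colour $i$ such that all $i$-homogeneous subsets of $Y$ are $(\omega^{b_i}[g(q)],g)$-small. The empty set is $q$-thin, as is any subset of a $q$-thin set.

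\begin{lemma}\label{thin}
Suppose that $Y\neq\emptyset$ avoids a $q$-bounded target $(b,m)$ and is $q$-thin. Then $Y$ avoids a $q$-bounded target $(b',m')$ with $\Phi(b',m')<\omega^{b_0\oplus\cdots\oplus b_{k-1}}$.
\end{lemma}
\begin{proof}
Let $i$ witness thinness and put $\beta=\omega^{b_i}[g(q)]$. Singletons are $i$-homogeneous, so $\beta>0$. Let $b_i'$ be the leading exponent of $\beta$ and $m_i'$ the number of terms in its normal form, and leave the other entries unchanged. Then $\beta\leq\omega^{b'_i}\cdot m'_i$ and $\nm{b_i'},m_i'\leq\nm\beta\leq g(q)$. Since $b_i'<b_i$, the natural sum of the exponents has decreased.
\end{proof}

The next lemma stabilises colours between blocks from both sides. This is the grouping technique of \cite{PY,KY}. Here we need only $r(m)+1$ blocks, and we pay for stabilisation in the number of thin pieces. That number will affect the norms of our labels, but not the ordinal bounding them.

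\begin{lemma}[Covering by thin sets]\label{cover}
Let $X\neq\emptyset$ avoid $(b,m)$, and let $r=r(m)$. There are $1\leq s\leq r$ and elements $\min X=p_0<\cdots<p_{s-1}$ of $X$ such that, with $p_s=\infty$, each set $X\cap(p_{t-1},p_t)$ for $1\leq t\leq s$ is a union of at most $k^{p_{t-1}+1+r}$ sets that are $p_{t-1}$-thin.
\end{lemma}
\begin{proof}
Given $p_{t-1}$, let $p_t$ be the least larger element of $X$ for which $B_t=X\cap(p_{t-1},p_t]$ is \emph{not} such a union. If there is none, put $p_t=\infty$ and stop. It suffices to show that $p_0,\ldots,p_r$ cannot all be finite. Suppose they are.

For $t=r,r-1,\ldots,1$ we choose $Y_t\subseteq B_t$ and $y_t\in Y_t$. Classify the $y\in B_t$ according to the colours
\[
c\{x,y\}\quad(x\in X,\ x\leq p_{t-1})\qquad\text{and}\qquad c\{y,y_{t'}\}\quad(t<t'\leq r).
\]
There are at most $k^{p_{t-1}+1+r}$ classes, so some class $Y_t$ is not $p_{t-1}$-thin. Pick any $y_t\in Y_t$. Finally put $y_0=p_0$ and $Y_0=\{p_0\}$. For $t<t'$, $y\in Y_t$ and $y'\in Y_{t'}$ we now have
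\begin{equation}\label{stable}
c\{y,y'\}=c\{y,y_{t'}\}=c\{y_t,y_{t'}\}.
\end{equation}

By the definition of $r$, there are a colour $i$ and indices $t_0<\cdots<t_{m_i}$ such that $\{y_{t_0},\ldots,y_{t_{m_i}}\}$ is $i$-homogeneous. For $1\leq v\leq m_i$ put $q_v=p_{t_v-1}$, and choose an $i$-homogeneous $H_v\subseteq Y_{t_v}$ which is not $(\omega^{b_i}[g(q_v)],g)$-small. Put $H_0=\{y_{t_0}\}$. By (\ref{stable}) the union of the $H_v$ is $i$-homogeneous, so it has a labelling
\[
\lambda(y)=\omega^{b_i}\cdot e(y)+\beta(y),\qquad e(y)<m_i,\quad\beta(y)<\omega^{b_i},\quad\nm{\beta(y)}\leq g(y).
\]

Let $z_v=\max H_v$. As $z_{v-1}\leq q_v$, we have $\beta(z_{v-1})\leq\omega^{b_i}[g(q_v)]$. If $e(z_v)=e(z_{v-1})$, then $\beta$ is strictly decreasing on $\{z_{v-1}\}\cup H_v$, contrary to the choice of $H_v$. Hence $m_i>e(z_0)>\cdots>e(z_{m_i})\geq0$, which is impossible.
\end{proof}

Define the elementary functions
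\[
A(u)=(u^2+1)u^{u^2},\qquad G(u)=2A(u)\,u^{u+A(u)},\qquad E_2(u)=G(u)^u.
\]

\begin{theorem}\label{pairs}
If $X$ avoids a $0$-bounded target $(b,m)$, then $X$ is $(\Phi(b,m),E_2\circ g)$-small.
\end{theorem}
\begin{proof}
We prove the following by induction on $\#X$, simultaneously for all $p$ and all targets: if $X\subseteq[p,\infty)$ avoids a $p$-bounded target $(b,m)$, there is a strictly decreasing $\lambda\colon X\to\Phi(b,m)$ with
\begin{equation}\label{normbound}
\nm{\lambda(x)}\leq G(g(x))^{x-p+1}.
\end{equation}
The theorem follows from the case $p=0$, since $x+1\leq g(x)$.

Assume $X\neq\emptyset$. Write $\gamma=b_0\oplus\cdots\oplus b_{k-1}$ and $r=r(m)$, and apply Lemma \ref{cover}. Fix $1\leq t\leq s$ and let $q=p_{t-1}$. Partition $X\cap(q,p_t)$ into nonempty $q$-thin sets $Z_1,\ldots,Z_K$, where $0\leq K\leq k^{q+1+r}$. By Lemma \ref{thin}, each $Z_v$ avoids a $q$-bounded target whose $\Phi$-value $\Phi_v$ is below $\omega^\gamma$. Since $\#Z_v<\#X$, the induction hypothesis with $q+1$ in place of $p$ gives $\lambda_v\colon Z_v\to\Phi_v$.

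For $x\in X\cap[q,p_t)$, let $\lambda_v^*(x)$ be the value of $\lambda_v$ at the largest element of $Z_v\cap[0,x]$, or $\Phi_v$ if that set is empty. Define
\[
\lambda(x)=\omega^\gamma\cdot(r-t)+\bigl(\lambda_1^*(x)\oplus\cdots\oplus\lambda_K^*(x)\bigr).
\]
The bracket is below $\omega^\gamma$. On moving to the next element of $X\cap[q,p_t)$, one of its summands decreases and the others stay fixed. On moving to the next interval, $r-t$ decreases. So $\lambda$ is strictly decreasing, with values below $\omega^\gamma\cdot r$.

To verify (\ref{normbound}), let $u=g(x)$. The $\Phi$-value of any $q$-bounded target has norm at most $(ku+1)k^{ku}\leq A(u)$. Likewise $r\leq A(u)$, so $K\leq u^{u+A(u)}$. Each $\lambda^*_v(x)$ has norm at most $\max\{A(u),G(u)^{x-q}\}$. Therefore
\[
\nm{\lambda(x)}\leq A(u)+u^{u+A(u)}A(u)\,G(u)^{x-p}\leq G(u)^{x-p+1}.\qedhere
\]
\end{proof}

\subsection{Raising the dimension}

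We now build the Erd\H{o}s--Rado tree \cite{ER} one node at a time, and weigh the places where it can still grow. Ordinal analyses of this tree appear in \cite{KS,BK02,BOS}. To obtain exactly $2^\beta$, we absorb the finite part of each rank into an integer coefficient.

\begin{theorem}\label{tuples}
For each $n\geq2$ there is a nondecreasing elementary function $E_n$, depending only on $n$, with the following property. Let $k$, $a_i$ and $\Theta_n$ be as in the Main Theorem, and let $g$ be nondecreasing with $g(x)\geq\max\{x+1,k,\nm{a_0},\ldots,\nm{a_{k-1}}\}$. Let $X$ be finite and $c\colon[X]^n\to k$. If for each $i$ all $i$-homogeneous subsets of $X$ are $(\omega^{a_i},g)$-small, then $X$ is $(\Theta_n,E_n\circ g)$-small.
\end{theorem}
\begin{proof}
For $n=2$ use Theorem \ref{pairs} with all $m_i=1$, so that $r(m)=1$. Assume the result for $n$, with $E_n(u)\geq u$, and let $c\colon[X]^{n+1}\to k$ satisfy the hypothesis. Put $h=E_n\circ g$. As $\Theta_n$ is a limit we can write $\Theta_n=\omega\cdot\beta$, and then $\Theta_{n+1}=\omega^\beta$.

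\smallskip\noindent\emph{The tree.} For $x\in X$ define $pd(x)\subseteq X\cap[0,x)$ by recursion on $y$:
\[
y\in pd(x)\quad\text{iff}\quad c(s\cup\{y\})=c(s\cup\{x\})\ \text{ for all } s\in[pd(x)\cap[0,y)]^n.
\]
If $y\in pd(x)$ then $pd(y)=pd(x)\cap[0,y)$. Indeed, by induction on $z<y$, the tests for $z\in pd(x)$ and $z\in pd(y)$ involve the same sets $s$, and $x$ and $y$ give these the same colours. Also $\min X\in pd(x)$ whenever $x>\min X$. Thus each such $x$ has a \emph{parent} $y=\max pd(x)$, and $pd(x)$ equals $P(y):=pd(y)\cup\{y\}$.

Let $c_x(s)=c(s\cup\{x\})$ for $s\in[pd(x)]^n$. A set which is $i$-homogeneous for $c_x$ is $i$-homogeneous for $c$. By the induction hypothesis, $pd(x)$ is therefore $(\Theta_n,h)$-small. If $x<x'$ are children of $y$ then $c_x\neq c_{x'}$, as otherwise $x\in pd(x')$. So $y$ has at most $k^{d(y)^n}$ children, where $d(y)=\#P(y)$.

\smallskip\noindent\emph{The weights.} Put $\sigma(y)=1+\Theta_n[P(y)]_h$ if $P(y)$ is $(\Theta_n,h)$-small, and $\sigma(y)=0$ otherwise. In the latter case $y$ has no children. By Lemma \ref{greedy}, $\sigma$ strictly decreases from parent to child, $\sigma(y)<\Theta_n$, and $\nm{\sigma(y)}\leq h(y)+1$. Write $\sigma(y)=\omega\cdot\mu(y)+e(y)$ with $\mu(y)<\beta$ and $e(y)<\omega$. With $D(t)=k^{t^n}+1$, let
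\[
w(y)=\omega^{\mu(y)}\cdot D\bigl(d(y)+e(y)\bigr)^{e(y)}.
\]
For a child $z$ of $y$ we claim that
\begin{equation}\label{weight}
w(z)\cdot k^{d(z)^n}<w(y).
\end{equation}
This is clear if $\mu(z)<\mu(y)$. Otherwise $\mu(z)=\mu(y)$ and $e(z)\leq e(y)-1$. Since $d(z)=d(y)+1$, we get $d(z)+e(z)\leq d(y)+e(y)$ and $k^{d(z)^n}<D(d(y)+e(y))$, and (\ref{weight}) follows.

\smallskip\noindent\emph{The labelling.} Let $N(y,x)$ count the children of $y$ that are at most $x$, and put
\[
\lambda(x)=\bigoplus_{y\in X,\ y\leq x}w(y)\cdot\bigl(k^{d(y)^n}-N(y,x)\bigr)<\omega^\beta.
\]
Passing to the next element $z$ of $X$, with parent $y$, replaces one copy of $w(y)$ by $w(z)\cdot k^{d(z)^n}$. So $\lambda$ is strictly decreasing by (\ref{weight}).

Finally let $u=h(x)$. There are at most $u$ summands, and in each of them $k,d(y)\leq u$. Multiplication by $\omega$ on the left does not lower norms, so $\nm{\mu(y)},e(y)\leq u+1$. Hence $\nm{\lambda(x)}\leq J(u)$, where
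\[
J(u)=u\,(u+2)\,u^{u^n}\bigl(u^{(2u+1)^n}+1\bigr)^{u+1}.
\]
Take $E_{n+1}=J\circ E_n$.
\end{proof}

\subsection{The construction of $i$ and $F$}

We can now write down the program. Its input consists of $c$, the $\eta_i$, rankings $\rho_i$ of $T(\eta_i)$ into $\omega^{a_i}$ (extended by $0$ to all other finite sets), and a strictly increasing $f$.

\medskip\noindent(A) \textbf{The control function.} Let $g(x)$ be the maximum of $x+1$, $k$, the $\nm{a_i}$, and the $\nm{\rho_i(H)}$ for $i<k$ and $H\subseteq[0,x]$. Put $h=E_n\circ g$.

\medskip\noindent(B) \textbf{The descent.} Put $\theta_0=\Theta_n$ and $\theta_{j+1}=\theta_j[h(fj)]$, stopping at the first $L$ with $\theta_L=0$.

\medskip\noindent(C) \textbf{The search.} Find $i<k$ and an $i$-homogeneous $H\subseteq\{f0,\ldots,fL\}$ with $\eta_i\widehat H<\#H$. Return $i$ and $F=\widehat H$.

\begin{proof}[Proof of the Main Theorem, (a) and (b)]
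If $H$ is $i$-homogeneous and $\eta_i\widehat H<\#H$, then $(i,\widehat H)$ is a solution lying in $H$. Suppose that a finite set $X$ has no such subset, for any $i$. Then each $i$-homogeneous $H\subseteq X$ belongs to $T(\eta_i)$, and the labelling $x\mapsto\rho_i(H\cap[0,x])$ shows that $H$ is $(\omega^{a_i},g)$-small. By Theorem \ref{tuples}, $X$ is $(\Theta_n,h)$-small.

In particular all members of $S(c,\eta)$ are $(\Theta_n,h)$-small, and (a) follows from Lemma \ref{greedy}. By the same lemma $\{f0,\ldots,fL\}$ is not $(\Theta_n,h)$-small, so the search in (C) succeeds. Steps (A) and (B) do not consult $c$. Below $\varepsilon_0$ an ordinal of norm $m$ is coded by a string of $2m$ brackets, so $\alpha[m]$ is computed by an elementary search. This proves (b).
\end{proof}

\section{Optimality of the Ordinal}\label{sec-lower}

We construct colourings of ordinals and then copy them to $\NN$. In this section all sequences of ordinals are finite and strictly descending.

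\begin{definition}
Write $W\col n(\alpha_0,\ldots,\alpha_{k-1})$ if there is $C\colon[W]^n\to k$ such that, for each $i$, the tree of $i$-homogeneous descending sequences in the ordinal $W$ has a ranking $\rho_i$ into $\alpha_i$.
\end{definition}

Given $\gamma=b_0\oplus\cdots\oplus b_{k-1}$ with normal form $\omega^{e_1}+\cdots+\omega^{e_p}$, give each index $j$ an \emph{owner} $i<k$, so that the terms owned by $i$ add up to $b_i$. Put $\kappa_j=\omega^{\omega^{e_j}}$. Then $\kappa_1\cdots\kappa_p=\omega^\gamma$, and the factors owned by $i$, taken in order, have product $\omega^{b_i}$.

\subsection{Pairs}

Here we use the product colouring of \cite{CD}, with one finite factor added.

\begin{lemma}\label{lower2}
For every target, $\Phi(b,m)\col2(\omega^{b_0}\cdot m_0,\ldots,\omega^{b_{k-1}}\cdot m_{k-1})$.
\end{lemma}
\begin{proof}
Identify $\Phi(b,m)$ with $\kappa_1\times\cdots\times\kappa_p\times r(m)$, where tuples are compared at their last differing coordinate. If that coordinate is $j\leq p$, colour the pair by the owner of $j$. If it is the final coordinate, use there a colouring witnessing the definition of $r(m)$.

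Let $\pi_i(\xi)<\omega^{b_i}$ be the projection of $\xi$ to the coordinates owned by $i$. Along an $i$-homogeneous sequence the final coordinate takes some number $v\leq m_i$ of values, and $\pi_i$ strictly decreases while that coordinate is constant. If the sequence ends in $\xi$, give it the rank $\omega^{b_i}\cdot(m_i-v)+\pi_i(\xi)$.
\end{proof}

\subsection{Triples}

Identify the ordinal $W^\kappa$ with the functions $\xi\colon\kappa\to W$ of finite support. Two such functions are compared at the largest argument $\Delta(\xi,\xi')$ where they differ. For $\xi>\xi'>\xi''$ we have
\begin{equation}\label{delta}
\Delta(\xi,\xi')\in\supp\xi,\qquad\Delta(\xi,\xi'')=\max\{\Delta(\xi,\xi'),\Delta(\xi',\xi'')\}.
\end{equation}
Colouring by the pattern of the $\Delta$'s is the stepping-up method of Erd\H{o}s, Hajnal and Rado \cite{EHR}. Its usual form spends additional colours in passing to triples. We avoid this by using the first half of (\ref{delta}): the first term of a sequence leaves only finitely many values of $\Delta(\xi_0,\cdot)$, and a power of $\omega$ is closed under finite natural sums.

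For a sequence $\xi_0>\cdots>\xi_l$ and $d\in\supp\xi_0$, let its \emph{$d$-part} $Y_d$ consist of $\xi_0$ followed by those $\xi_j$ with $\Delta(\xi_0,\xi_j)=d$. Appending a term to the sequence extends exactly one part.

\begin{lemma}[Power lemma]\label{power}
Suppose $W\col3(\alpha_0,\ldots,\alpha_{k-1})$ with $W\geq1$. Let $s\neq t$ be colours such that $\alpha_t$ is a power of $\omega$, and let $\kappa\geq1$. Then $W^\kappa\col3(\alpha'_0,\ldots,\alpha'_{k-1})$, where $\alpha'_s=\alpha_s\cdot\kappa$ and $\alpha'_i=\alpha_i$ for $i\neq s$.
\end{lemma}
\begin{proof}
Let $C$ and $\rho_i$ witness the hypothesis. For $\xi>\xi'>\xi''$ put $d=\Delta(\xi,\xi')$ and $d'=\Delta(\xi',\xi'')$, and define
\[
C'\{\xi,\xi',\xi''\}=\begin{cases}
s&\text{if }d>d',\\
t&\text{if }d<d',\\
C\{\xi(d),\xi'(d),\xi''(d)\}&\text{if }d=d'.
\end{cases}
\]
Let $\xi_0>\cdots>\xi_l$ be $i$-homogeneous for $C'$. If all pairs from a subsequence $Y$ have $\Delta=d$, then the values of its terms at $d$ form a descending sequence $Y(d)$ in $W$ which is $i$-homogeneous for $C$.

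\smallskip\noindent\textbf{Case 1: $i=s$.} The ordinals $d_j=\Delta(\xi_{j-1},\xi_j)$ are nonincreasing, since $s\neq t$. If $l\geq1$, let $d=d_l$ and let $Y$ be the longest final segment in which consecutive terms have $\Delta=d$. If $l=0$, let $Y=\seq{\xi_0}$ and $d=\max(\supp\xi_0\cup\{0\})$. Assign the rank
\[
\alpha_s\cdot d+\rho_s(Y(d))<\alpha_s\cdot\kappa.
\]
Appending a term either lowers $d$, or keeps $d$ and extends $Y$. In both cases the rank decreases.

\smallskip\noindent\textbf{Case 2: $i=t$.} Let $\xi>\xi'$ be terms of $Y_d$ other than $\xi_0$. By (\ref{delta}) we have $\Delta(\xi,\xi')\leq d$, and strict inequality would give $\{\xi_0,\xi,\xi'\}$ the colour $s$. So all pairs from $Y_d$ have $\Delta=d$, and we assign the rank
\[
\bigoplus_{d\in\supp\xi_0}\rho_t(Y_d(d))<\alpha_t.
\]
Appending a term lowers exactly one summand.

\smallskip\noindent\textbf{Case 3: $i\notin\{s,t\}$.} If $l\geq1$, all pairs from the sequence have the same $\Delta=d\in\supp\xi_0$, and we assign $\rho_i(Y_d(d))$. To $\seq{\xi_0}$ we assign the largest of the $\rho_i\seq{\xi_0(d)}$ for $d\in\supp\xi_0$, or $0$ if the support is empty.
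\end{proof}

\begin{corollary}\label{lower3}
If the number of infinite $a_i$ is not exactly one, then $\Theta_3\col3(\omega^{a_0},\ldots,\omega^{a_{k-1}})$.
\end{corollary}
\begin{proof}
Let $\gamma=a_0\oplus\cdots\oplus a_{k-1}$. The constant colouring shows that $\omega\col3(\omega,2,\ldots,2)$. Note that $2\cdot\omega^a=\omega^a$ for $a\geq1$.

Suppose that all $a_i$ are finite. Apply Lemma \ref{power} for $s=1,\ldots,k-1$ in turn, with $t=0$ and $\kappa=\omega^{a_s}$. Then apply it with $s=0$, $t=1$ and $\kappa=\omega^{a_0-1}$. The bounds become $\omega^{a_i}$, and the coloured ordinal becomes $\omega^{\omega^{\gamma-1}}=2^{\omega^\gamma}$.

Otherwise we may assume that $a_0$ and $a_1$ are infinite. Start from the weaker statement $\omega\col3(\omega,\omega,2,\ldots,2)$. Apply Lemma \ref{power} with the factors $\kappa_1,\ldots,\kappa_p$ of $\omega^\gamma$ in turn, taking for $s$ the owner of the factor and for $t$ a member of $\{0,1\}\setminus\{s\}$. The bounds for colours $0$ and $1$ remain powers of $\omega$ throughout, and end as $\omega\cdot\omega^{a_i}=\omega^{a_i}$. The other bounds end as $2\cdot\omega^{a_i}=\omega^{a_i}$. The coloured ordinal is $\omega^{\omega^\gamma}$, which equals $2^{\omega^\gamma}$ because $\gamma$ is infinite.
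\end{proof}

\subsection{Higher dimensions}

\begin{lemma}[Stepping up without loss]\label{stepup}
Let $n\geq3$ and $k\geq2$, and let the $\alpha_i$ be infinite powers of $\omega$. If $W\col n(\alpha_0,\ldots,\alpha_{k-1})$, then $2^W\col{n+1}(\alpha_0,\ldots,\alpha_{k-1})$.
\end{lemma}
\begin{proof}
Let $C$ and $\rho_i$ witness the hypothesis. For $\xi_0>\cdots>\xi_l$ in $2^W$ write $d_j=\Delta(\xi_{j-1},\xi_j)$. Since the base is $2$, we always have $d_j\neq d_{j+1}$. Call the sequence a \emph{comb} if $d_1>\cdots>d_l$. Colour $\xi_0>\cdots>\xi_n$ by
\[
\begin{cases}
C\{d_1,\ldots,d_n\}&\text{if it is a comb},\\
1&\text{if it is not a comb and $d_1>d_j$ for all $j>1$},\\
0&\text{otherwise}.
\end{cases}
\]
If a comb is $i$-homogeneous, then $\seq{d_1,\ldots,d_l}$ is $i$-homogeneous for $C$. Indeed, for $j_1<\cdots<j_n$ the subsequence $\xi_{j_1-1},\ldots,\xi_{j_n-1},\xi_{j_n}$ has consecutive $\Delta$'s equal to $d_{j_1},\ldots,d_{j_n}$, by (\ref{delta}).

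Call $\xi_0>\cdots>\xi_l$ a \emph{near-comb} if $l\leq n$ or $\xi_0,\ldots,\xi_{l-n}$ is a comb. Let $\mu$ be the largest of the $\rho_i\seq d+1$ for $d\in\supp\xi_0$, or $0$ if the support is empty. Since $d_1\in\supp\xi_0$, the formula
\[
\tau_i\seq{\xi_0,\ldots,\xi_l}=\begin{cases}
\mu+(n-l)&\text{if }l\leq n,\\
\rho_i\seq{d_1,\ldots,d_{l-n}}&\text{if }l>n
\end{cases}
\]
ranks the $i$-homogeneous near-combs into $\alpha_i$.

If $i\neq0$, every $i$-homogeneous sequence is a near-comb, because among any $n+1$ consecutive terms the first $\Delta$ exceeds the second. So $\tau_i$ is the required ranking.

Now take a $0$-homogeneous sequence. We claim that each part $Y_d$ is a near-comb, and may assume that $Y_d$ has at least $n+1$ terms. Any two of its terms other than $\xi_0$ agree at $d$ and above, and so have $\Delta<d$. Hence in any $(n+1)$-term subsequence of $Y_d$ beginning with $\xi_0$, the first $\Delta$ exceeds all the others. Having colour $0$, this subsequence must be a comb. Since $n\geq3$, any three consecutive terms of $Y_d$ belong to such a subsequence. Thus $Y_d$ is a comb, which proves the claim. We assign to the whole sequence the rank $\bigoplus_{d\in\supp\xi_0}\tau_0(Y_d)<\alpha_0$.
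\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of the Main Theorem, (c)]
By Lemma \ref{lower2}, Corollary \ref{lower3} and Lemma \ref{stepup}, some colouring $C$ witnesses
\begin{equation}\label{witness}
\Theta_n\col n(\omega^{a_0},\ldots,\omega^{a_{k-1}}).
\end{equation}
Choose $\nu\colon\NN\to\Theta_n$ taking every value infinitely often, and call a finite set \emph{descending} if $\nu$ is strictly decreasing on it. Put $c(s)=C(\nu[s])$ for descending $s\in[\NN]^n$, and $c(s)=0$ otherwise.

Let $\mathcal A_i$ be the family of descending $i$-homogeneous sets. It is closed under subsets and has height at most $\omega^{a_i}$. Define
\[
\eta_iF=\text{the least $j$ such that $Fj<j$ or $\{F0,\ldots,Fj\}\notin\mathcal A_i$}.
\]
Such a $j$ exists, as otherwise $\nu$ would strictly decrease on the infinite range of $F$. So $\eta_i$ is total and continuous. Moreover $\eta_i\widehat H<\#H$ holds exactly when $H\notin\mathcal A_i$, so $T(\eta_i)=\mathcal A_i$.

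For any solution $(i,F)$, the set $\{F0,\ldots,F(\eta_iF)\}$ is $i$-homogeneous and outside $\mathcal A_i$, hence not descending. Therefore $S(c,\eta)$ contains all descending sets. By choosing at each step the least available preimage under $\nu$, we embed the tree of descending sequences in $\Theta_n$ into $S(c,\eta)$. So the height of $S(c,\eta)$ is at least $\Theta_n$, and by (a) it is equal to $\Theta_n$.
\end{proof}

\begin{remark}
For pairs, Theorem \ref{pairs} and Lemma \ref{lower2} give more. By the same arguments, the greatest height of $S(c,\eta)$ for functionals of heights at most $\omega^{b_i}\cdot m_i$ is exactly $\omega^{b_0\oplus\cdots\oplus b_{k-1}}\cdot r(m)$.
\end{remark}

\begin{remark}\label{rem-exception}
If $a_0$ alone is infinite, the second construction in Corollary \ref{lower3} still applies, but it ends with the bound $\omega^{a_1+1}$ for colour $1$. Thus the height $\Theta_n$ is reached once $\eta_1$ is allowed height $\omega^{a_1+1}$.
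\end{remark}

\section{A Combinatorial Reading of the Theorem}\label{sec-large}

Now let $\Lambda=\varepsilon_0$. The standard fundamental sequences are given by $0\{x\}=0$ and, displaying the last term of the normal form,
\[
(\beta+1)\{x\}=\beta,\quad(\beta+\omega^{e+1})\{x\}=\beta+\omega^e\cdot x,\quad(\beta+\omega^e)\{x\}=\beta+\omega^{e\{x\}}\ \ (e\text{ a limit}).
\]
A set $\{x_0<\cdots<x_l\}$ is \emph{$\alpha$-large} if $\alpha\{x_0\}\cdots\{x_l\}=0$. Write $X\to(\alpha_0,\ldots,\alpha_{k-1})^n$ if every $c\colon[X]^n\to k$ has, for some $i$, an $\alpha_i$-large $i$-homogeneous set. We need three standard facts.
\begin{itemize}
\item[(L1)] $\nm{\alpha\{x\}}\leq\nm\alpha\cdot x$ for $x\geq1$. This is immediate by induction on $\alpha$.
\item[(L2)] If $\beta<\alpha$ and $\nm\beta<x$, then $\beta\leq\alpha\{x\}$. See \cite[Lemma 2.1]{BK06} or \cite[Section 2]{LP}, where it is only assumed that every coefficient occurring hereditarily in $\beta$ is less than $x$.
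\item[(L3)] An $\omega^3$-large set with minimum $y\geq3$ has maximum at least $2_y(y)$. Indeed, an $\omega^{j+1}$-large set with minimum $y$ contains $y$ successive $\omega^j$-large sets, which gives the bounds $2y$, $2^y$ and $2_y(y)$ for $j=0,1,2$.
\end{itemize}

\begin{theorem}\label{large}
For each $n\geq2$ there is a number $N_n$ with the following property. Let $k\geq2$ and $\alpha_i=\omega^{a_i}$, where $1\leq a_i<\varepsilon_0$.
\begin{itemize}
\item[(i)] If $X$ is $(\omega^3\cdot\Theta_n+\omega^3)$-large and $\min X\geq\max\{N_n,k,\nm{\alpha_0},\ldots,\nm{\alpha_{k-1}}\}$, then $X\to(\alpha_0,\ldots,\alpha_{k-1})^n$.
\item[(ii)] Under the hypothesis of part (c) of the Main Theorem, for every $0<\theta<\Theta_n$ there are $\theta$-large sets $X$, with arbitrarily large minimum, such that $X\not\to(\alpha_0,\ldots,\alpha_{k-1})^n$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Since $E_n$ is elementary, we can choose $N_n\geq3$ so that
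\[
4E_n\bigl(y\cdot(y+1)!\bigr)+4\leq2_y(y)\qquad\text{for all }y\geq N_n.
\]
Let $M=\max\{k,\nm{\alpha_0},\ldots,\nm{\alpha_{k-1}}\}$, $g(x)=M\cdot(x+1)!$ and $h=E_n\circ g$. Suppose some colouring of $[X]^n$ refutes the arrow. If $H=\{x_0<\cdots<x_l\}$ is $i$-homogeneous, it is not $\alpha_i$-large, so $x_j\mapsto\alpha_i\{x_0\}\cdots\{x_j\}$ is strictly decreasing. By (L1) this labelling makes $H$ $(\alpha_i,g)$-small. By Theorem \ref{tuples}, $X$ is $(\Theta_n,h)$-small.

We reach a contradiction by the familiar device of slowing down a descending sequence. Let $Y$ be a shortest final segment of $X$ which, for some $\theta$, is both $(\theta,h)$-small and $(\omega^3\cdot\theta+\omega^3)$-large. It splits into an $\omega^3$-large initial segment $Y'$ and an $\omega^3\cdot\theta$-large remainder $Y''$. Let $\theta'<\theta$ be the label of $y=\min Y$, so that $Y''$ is $(\theta',h)$-small. Put $\beta=\omega^3\cdot\theta'+\omega^3\leq\omega^3\cdot\theta$. By (L3),
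\[
\nm\beta\leq4\nm{\theta'}+4\leq4h(y)+4\leq2_y(y)\leq\max Y'.
\]
By (L2), the descent from $\omega^3\cdot\theta$ to $0$ along $Y''$ cannot jump over $\beta$. Hence some final segment of $Y''$ is $\beta$-large. It is also $(\theta',h)$-small, contrary to the choice of $Y$.

(ii) Let $C$ and $\rho_i$ witness (\ref{witness}). Put $\theta_0=\theta$ and $\theta_{j+1}=\theta_j\{x_j\}$, choosing $x_0<x_1<\cdots$ as we go. We take $x_j$ above any prescribed bound, and above $\nm{\rho_i(s)+1}$ for each $i$ and each nonempty $i$-homogeneous subsequence $s$ of $\theta_0,\ldots,\theta_j$. When $\theta_{l+1}=0$ we stop, so that $X=\{x_0,\ldots,x_l\}$ is $\theta$-large. Colour $[X]^n$ by pulling back $C$ along $x_j\mapsto\theta_j$.

If $\{x_{j_0}<\cdots<x_{j_v}\}$ is $i$-homogeneous, then (L2) and induction on $v$ give
\[
\alpha_i\{x_{j_0}\}\cdots\{x_{j_v}\}\geq\rho_i\seq{\theta_{j_0},\ldots,\theta_{j_v}}+1>0,
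\]
where the first step uses that $\alpha_i$ is a limit. So no $i$-homogeneous set is $\alpha_i$-large.
\end{proof}

When $n=2$ and all $a_i$ equal a finite $a$, part (i) gives $\omega^{ka+3}+\omega^3$, slightly weaker than the bound of Le Hou\'erou and Patey. As soon as $n\geq3$ or some $a_i$ is infinite, we have $\omega^3\cdot\Theta_n=\Theta_n$. Whenever (ii) also applies, the threshold is then located between $\Theta_n$ and $\Theta_n+\omega^3$. For example:
\[
\begin{array}{cccc}
n&\text{colours}&\text{homogeneous set}&\Theta_n\\ \hline
\rule{0pt}{3ex}2&2&\omega^\omega\text{-large}&\omega^{\omega\cdot2}\\[1mm]
3&k&\omega\text{-large}&\omega^{\omega^{k-1}}\\[1mm]
3&2&\omega^2\text{-large}&\omega^{\omega^3}\\[1mm]
4&2&\omega\text{-large}&\omega^{\omega^\omega}
\end{array}
\]
The second and fourth rows are instances of the Paris--Harrington principle. Taking all $a_i=1$ determines its threshold to within the summand $\omega^3$, for every $n\geq3$ and every $k\geq2$.

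\end{document}
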